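\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}[1]{\langle #1\rangle}

\begin{document}

\title{Boundary of the locally induced modulational instability in a lossy fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how weak loss bends the boundary of the nonlinear structure that grows from a localized perturbation of a plane wave. For a background power $P(z)=P_0/(1+\alpha_0z)$ and perturbations that emit no fast breathers, we prove from the full damped nonlinear Schr\"odinger equation that the boundary is $t_\pm=\pm2z\sqrt{|\beta_2|\gamma\,[P_0+P(z)]}$ in the weak-loss limit. This curve is a caustic of group-velocity rays. It gives a counterexample to the conjecture that instability fronts move with the local minimal group velocity. For an arbitrary loss profile, including constant attenuation, we prove that the caustic is the exact threshold of exponential amplification in the linearized equation.
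\end{abstract}

\maketitle

A plane wave in a focusing medium amplifies its own long-wavelength modulations, an effect known as modulational instability (MI) \cite{ZO}. When the seed is localized, the one-dimensional nonlinear Schr\"odinger equation (1D-NLSE) predicts that strong oscillations fill a wedge in space-time. The wedge was found from Whitham theory \cite{El} and later established by inverse scattering \cite{BM}. Subsequent work has described its coexistence with breathers \cite{Conforti,BLM} and the Painlev\'e layer at its edges \cite{ZGW}. These results concern lossless media, where the edges are straight lines.

Kraych, Suret, El and Randoux observed the wedge in a recirculating fiber loop \cite{Kraych}. They found that the pattern survives weak damping but is markedly narrower than the lossless prediction. They left open the expression for its boundary in the presence of loss.

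The gain of individual sidebands in a lossy fiber has long been known \cite{loss}, but it does not locate a front. The closest prediction is the conjecture of Kamchatnov and Shaykin \cite{KS} that, on a slowly varying background, the front moves with the local minimal group velocity. For dissipative fronts with a ramped parameter, on the other hand, Avery {\it et al.} \cite{Avery} found that a frozen-coefficient speed underestimates the front position, and that the time-dependent linearized equation does better.

In this paper, we show that the boundary is a caustic that depends on the whole history of the power. For one loss profile we prove this for the full nonlinear equation. To our knowledge, this is the first rigorous determination of the nonlinear MI boundary in a lossy medium. For all other profiles we prove the corresponding statement for the linearized equation. The work is entirely analytical.

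We use the model of Ref.~\cite{Kraych} with a loss rate that may depend on distance:
\begin{equation}\label{phys}
i\psi_z=\frac{\beta_2}{2}\psi_{tt}-\gamma|\psi|^2\psi-\frac{i\alpha(z)}{2}\psi ,\qquad \beta_2<0 .
\end{equation}
The plane wave has power $P(z)=P_0\exp(-\int_0^z\alpha)$. Put $\psi=\sqrt P\,e^{i\gamma\int_0^zP}q$, $\tau=\gamma P_0z$ and $x=t\sqrt{\gamma P_0/|\beta_2|}$. Then
\begin{equation}\label{nls}
iq_\tau+\tfrac12q_{xx}+g(\ep\tau)(|q|^2-1)q=0 ,
\end{equation}
where $g=P/P_0$, $\ep=\alpha_0/(\gamma P_0)$ and $\alpha_0=\alpha(0)$. The slow variables are $X=\ep x$ and $T=\ep\tau=\alpha_0z$. We let $\ep\to0$ at fixed $T$, so the loss per nonlinear length is small while the accumulated loss is not. The input $q_0(x)$ is smooth, does not depend on $\ep$, and equals $1$ outside an interval $[-L,0]$. We treat the right boundary; the left one follows by applying the results to the mirror image of $q_0$.

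A sideband $e^{ikx}$ keeps its wavenumber during propagation and has the local frequency $\omega=k\sqrt{k^2/4-g}$. Those with $k>2$ are stable at all distances. The inner envelope of their rays is the caustic
\begin{equation}\label{caustic}
X_+(T)=\min_{k>2}\int_0^T\frac{k^2-2g(s)}{\sqrt{k^2-4g(s)}}\,ds .
\end{equation}
The rule of Ref.~\cite{KS} takes the minimum under the integral sign and gives $X_{\rm loc}=\int_0^T2\sqrt{2g}\,ds$. For decreasing $g$ this is strictly smaller, because no single $k$ equals the local minimizer $\sqrt{6g(s)}$ for all $s$.

We first consider the profile
\begin{equation}\label{profile}
\alpha(z)=\frac{\alpha_0}{1+\alpha_0z},\qquad g=\frac1{1+T},
\end{equation}
which could be programmed in a loop by ramping the Raman pump. With $\lambda=\sqrt{k^2/4-1}$, the integral in Eq.~\eqref{caustic} equals $2(g^{-1}\sqrt{\lambda^2+1-g}-\lambda)$. Its minimizer and minimum are
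\begin{equation}\label{edge}
\lambda_c(T)=\frac{g}{\sqrt{1+g}},\qquad X_+(T)=2T\sqrt{1+g}.
\end{equation}
In physical units,
\begin{equation}\label{main}
t_\pm=\pm2z\sqrt{|\beta_2|\gamma\,[P_0+P(z)]}.
\end{equation}
For $P=P_0$ these are the straight lines used in Ref.~\cite{Kraych}.

Even without loss, fast breathers can leave the wedge \cite{Conforti,BLM}, so a spectral condition is needed. Let $a_0(\lambda)$ and $b_0(\lambda)$ be the lossless scattering coefficients of $q_0$, defined in Eq.~\eqref{ab0}. Fix any distance $T_m>0$ and assume:

\smallskip\noindent
(H) $b_0\not\equiv0$, and $a_0$ has no zero in the quadrant $\re\lambda\ge\lambda_c(T_m)$, $\im\lambda\ge0$.
\smallskip

This is not a smallness condition, and it allows eigenvalues on the imaginary axis. It holds, in particular, for every shape of perturbation whose amplitude is nonzero and below a threshold independent of $\ep$ (Appendix~\ref{A}).

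\smallskip\noindent
{\bf Theorem 1.} {\it Assume \eqref{profile} and {\rm (H)}. For small $\ep$ the solution of Eq.~\eqref{nls} exists for all $\tau\ge0$ and has the following properties.

{\rm (i)} Uniformly on compact subsets of the region $0<T<T_m$, $X>X_+(T)$,
\begin{equation}\label{out}
\big||q|^2-1\big|+|q_x|=O(\ep^{1/2}|\ln\ep|).
\end{equation}

{\rm (ii)} For every $T_0\in(0,T_m)$ and every neighborhood $B$ of the point $(X_+(T_0),T_0)$,}
\begin{equation}\label{in}
\liminf_{\ep\to0}\iint_B(|q|^2-1)^2\,dX\,dT>0 .
\end{equation}

Thus the contrast of the renormalized power $|\psi|^2/P(z)$, the quantity displayed in Ref.~\cite{Kraych}, vanishes outside the curve \eqref{main} and persists arbitrarily close to it on the inside. The curve depends on neither the shape nor the amplitude of the perturbation.

The proof occupies Appendices \ref{A}--\ref{D}. Part (i) uses nonlinear steepest descent \cite{DZ}, with Lax eigenfunctions normalized at a finite point as in Ref.~\cite{Robust}. Part (ii) requires no construction of the solution inside the wedge. We find an eigenfunction that is exponentially large at one end of a short chord through the wedge and exponentially small at the other. On a plane wave it could not change that much along the chord.

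The profile \eqref{profile} is known to be integrable. The lens transformation \cite{Talanov}
\[
y=gx,\quad s=g\tau,\quad v=g^{-1/2}q\,e^{i\int_0^\tau g\,d\tau'-i\ep gx^2/2}
\]
maps Eq.~\eqref{nls} to $iv_s+\frac12v_{yy}+|v|^2v=0$. Banica and Vega \cite{BV} used this equivalence to study perturbations that stay small. The plane wave becomes a chirped wave with density $\rho=1/(1-\ep s)$ and velocity $V=-\ep y/(1-\ep s)$. The conjectured law $dy/ds=V+2\sqrt{2\rho}$ of Ref.~\cite{KS} transforms into $X_{\rm loc}=4\sqrt2(\sqrt{1+T}-1)<X_+$. By Theorem 1(ii), that law is therefore not asymptotically exact, even for the lossless 1D-NLSE. It remains accurate at short distances, since $X_+-X_{\rm loc}=\frac{3\sqrt2}{16}T^3+O(T^4)$.

We now turn to arbitrary loss. Write $q=1+u+iv$ and linearize Eq.~\eqref{nls}:
\begin{equation}\label{lin}
u_\tau=-\tfrac12v_{xx},\qquad v_\tau=\tfrac12u_{xx}+2gu .
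\end{equation}

\noindent
{\bf Theorem 2.} {\it Let $g$ be smooth, positive and decreasing, with $g(0)=1$, and let $q_0\not\equiv1$. Fix $T>0$ and define $X_+$ by Eq.~\eqref{caustic}. For the solution of Eq.~\eqref{lin}, as $\ep\to0$, the integral
\[
\int_{X/\ep}^\infty u(x,T/\ep)^2\,dx
\]
stays bounded if $X>X_+(T)$. If $X<X_+(T)$, it exceeds $e^{c/\ep}$ for some $c>0$.}
\smallskip

The proof, in Appendix~\ref{E}, is a time-dependent version of the saddle-point analysis of spreading speeds \cite{vS}. For constant attenuation, $g=e^{-T}$, the integral in Eq.~\eqref{caustic} is elementary:
\begin{equation}\label{expo}
X_+=\min_{k>2}\Big[kT+2k\ln\frac{k+d_T}{k+d_0}-d_T+d_0\Big],
\end{equation}
where $d_T=\sqrt{k^2-4e^{-T}}$. The integrand in Eq.~\eqref{caustic} exceeds $k$, so $X_+>2T$. The caustic therefore never stops, whereas $X_{\rm loc}$ saturates at $4\sqrt2$.

For the bright perturbation of Ref.~\cite{Kraych}, $\ep\approx0.23$, and $T=2.1$ at $500$~km. Equation \eqref{expo} then gives a half-width of about $0.71$~ns, against $0.90$~ns without loss and $0.55$~ns from the local rule. This narrowing has the observed sign. We claim no quantitative fit, since $\ep$ is only moderately small there. For constant attenuation the caustic law is proved only for Eq.~\eqref{lin}, and its nonlinear version remains open. Noise and the modulation inside the wedge are not treated here.

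In summary, we have obtained the boundary of locally induced MI in a weakly lossy fiber: for the nonlinear equation with the profile \eqref{profile}, and for the linearized equation with any profile. In both cases it is the caustic \eqref{caustic}. A recirculating loop with a programmed net loss would allow Eq.~\eqref{main} to be tested without adjustable parameters.

\appendix

\section{Lax pair and scattering data}\label{A}

In Appendices \ref{A}--\ref{D}, $g=1/(1+T)$ and $\Delta=|q|^2-1$. Since $H^1(\mathbb R)$ is an algebra, Eq.~\eqref{nls} has a unique local solution with $q-1$ in every Sobolev space, and it continues while $\|q-1\|_{H^1}$ stays bounded. We work on its interval of existence, which Appendix~\ref{D} shows to be $[0,\infty)$.

Let $\sigma_j$ be the Pauli matrices, $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ and $Q=q\sigma_+-\bar q\sigma_-$. Let $e_1,e_2$ be the standard basis, and write $f^*(\lambda)=\overline{f(\bar\lambda)}$. Define
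\[
p=\sqrt g\,(\lambda+X/2),\qquad \zeta=\sqrt g\,p .
\]
Using $\zeta_x=\ep g/2$ and $\zeta_\tau=-\ep g\zeta$, one checks that Eq.~\eqref{nls} is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_\tau=W\Psi$, with
\begin{equation}\label{lax}
\begin{split}
U&=i\zeta\sigma_3+\sqrt g\,Q,\\
W&=-\zeta U+\tfrac i2\sigma_3(g\Delta+\sqrt g\,Q_x).
\end{split}
\end{equation}
Let $\Phi$ be the matrix solution equal to $I$ at $(x,\tau)=(0,0)$. Let $M$ be the transfer matrix from $x=-L$ to $x=0$ at $\tau=0$. Write $\Phi_b$ and $M_b$ for the same objects when $q\equiv1$, and set
\[
R_l=\Phi\Phi_b^{-1},\qquad R_r=\Phi MM_b^{-1}\Phi_b^{-1}.
\]
These matrices are entire in $\lambda$, of order at most two, and have determinant one. They satisfy
\begin{equation}\label{sym}
R(\lambda)=[R(\bar\lambda)^\dagger]^{-1},
\end{equation}
so they are unitary for real $\lambda$.

\smallskip\noindent
{\bf Lemma 1.} {\it Fix $\ep$, $x$ and $\tau>0$, and put $\lambda_*=X/(2T)$. Then $R_l$ is bounded for $\re\lambda\le\lambda_*$, and $R_r$ is bounded for $\re\lambda\ge\lambda_*+\ep L/[2(1-g)]$.}

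\smallskip\noindent
{\it Proof.} Take $\im\lambda\ge K$ with $K$ large. The ratio $m=\Psi_2/\Psi_1$ obeys $m_x=-2i\zeta m-\sqrt g(\bar q+qm^2)$. We define a solution by
\[
m_+(x)=\sqrt g\int_x^\infty e^{2i\int_x^{x'}\zeta}\,(\bar q+qm_+^2)(x')\,dx' .
\]
The kernel is at most $e^{-2gK(x'-x)}$ in modulus, and $|\zeta(x)/\zeta(x')|\le1+\ep|x'-x|/(2K)$. After subtracting $i\bar q/(2p)$ from $m_+$, the equation is a contraction in the norm $\sup_x|\zeta\,\cdot|$. Hence $m_+=O(1/\zeta)$ uniformly. Subtracting further terms gives
\begin{equation}\label{mexp}
m_+=\frac{i\bar q}{2p}-\frac{\bar q_x}{4\sqrt g\,p^2}+O(p^{-3}),\qquad\lambda\to i\infty .
\end{equation}

Let $n$ be the residual of $m_+$ in the Riccati equation associated with $W$. Compatibility gives $n_x=-2(i\zeta+\sqrt g\,qm_+)n$. Nonzero solutions of this equation grow exponentially as $x\to+\infty$, whereas $n$ grows at most polynomially. Thus $n=0$.

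Consequently the system \eqref{lax} has a solution $\phi_+=f_+(1,m_+)^T$. Since $\zeta m_+$ is bounded, $d\ln f_+=i\,d(p^2)/\ep+O(1)$. Integrating from $-\infty$ gives in the same way $\phi_-=f_-(m_-,1)^T$, with $d\ln f_-=-i\,d(p^2)/\ep+O(1)$. Therefore
\[
\Phi=G(x,\tau)\,e^{i(p^2-\lambda^2)\sigma_3/\ep}\,G(0,0)^{-1},
\]
where $G^{\pm1}$ are bounded in $\lambda$ and the first column of $G(0,0)$ is $(1,m_+)^T$. The same holds for $\Phi_b$, with a matrix $G_b$.

Because $q_0=1$ on $x\ge0$, the first columns of $G(0,0)$ and $G_b(0,0)$ coincide. So $G(0,0)^{-1}G_b(0,0)$ is upper triangular, and $R_l$ is bounded wherever
\begin{equation}\label{imp}
\im(p^2-\lambda^2)=2(1-g)(\lambda_*-\re\lambda)\im\lambda
\end{equation}
is nonnegative. The Phragm\'en--Lindel\"of theorem extends the bound to the half-strip $0\le\im\lambda\le K$, and Eq.~\eqref{sym} extends it to the lower half-plane.

For $R_r$ use the base point $(-L,0)$, where $p=\lambda-\ep L/2$ and the second columns coincide. $\square$
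\smallskip

The proof also shows that $R_l$ maps the background solution $\phi_{+,b}$ to a multiple of $\phi_+$.

For $\re p>0$ let $w(p)=\sqrt{p^2+1}$ with $\re w>0$, and put
\[
F(p)=2\int_0^pw,\qquad N(p)=\exp\big(\tfrac i2\sigma_1\operatorname{arccot}p\big).
\]
Then $p\sigma_3+\sigma_2=wN\sigma_3N^{-1}$. When $q\equiv1$, both Lax equations reduce to the Landau--Zener system
\begin{equation}\label{LZ}
\ep\,d\Psi/dp=2i(p\sigma_3+\sigma_2)\Psi .
\end{equation}

\noindent
{\bf Lemma 2.} {\it Fix $c>0$. For small $\ep$, Eq.~\eqref{LZ} has on $\re p\ge c$ a solution $N_\ep(p)e^{iF(p)\sigma_3/\ep}$, where $N_\ep$ is analytic, has determinant one, is unitary for real $p$, and satisfies $N_\ep=N[I+O(\ep(\re p)^{-3})]$.}

\smallskip\noindent
{\it Proof.} The substitution $\Psi=N(I-i\ep\sigma_2/8w^3)Y$ gives $Y'=(2iw\sigma_3/\ep+H)Y$ with $H=O(\ep|p|^{-4})$. Seek the first column as $e^{iF/\ep}f$, where
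\[
f(p)=e_1-\int_p^{p+i\infty}\!\!\operatorname{diag}\big(1,e^{2i[F(s)-F(p)]/\ep}\big)H(s)f(s)\,ds .
\]
The exponential has modulus at most one because $\re w>0$. Iteration converges to an analytic $f=e_1+O(\ep(\re p)^{-3})$. If $(\Psi_1,\Psi_2)^T$ is the resulting solution, take $(-\Psi_2^*,\Psi_1^*)^T$ as the second column. The determinant is constant and tends to one as $p\to+\infty$. $\square$
\smallskip

Set $\theta=F(p)-F(\lambda)$, and for any matrix $A$ write
\[
\Ad A=N_\ep(p)e^{i\theta\sigma_3/\ep}Ae^{-i\theta\sigma_3/\ep}N_\ep(p)^{-1}.
\]
Lemma 2 gives $\Phi_b=N_\ep(p)e^{i\theta\sigma_3/\ep}N_\ep(\lambda)^{-1}$. Hence $R_r=R_l\Ad S$, where
\begin{equation}\label{S}
S=N_\ep(\lambda)^{-1}MM_b^{-1}N_\ep(\lambda)=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix}
\end{equation}
and $aa^*+bb^*=1$. With $\lambda'=\lambda-\ep L/2$, the same lemma gives
\[
S=N_\ep(\lambda)^{-1}MN_\ep(\lambda')\,e^{-i[F(\lambda)-F(\lambda')]\sigma_3/\ep}.
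\]
At $\ep=0$ the second column defines the lossless coefficients
\begin{equation}\label{ab0}
(b_0,a_0)^T=e^{iLw(\lambda)}N(\lambda)^{-1}M|_{\ep=0}\,N(\lambda)e_2 .
\end{equation}

Duhamel's formula gives $M=M|_{\ep=0}+O(\ep e^{L|\im\lambda|})$. One integration by parts gives $M=\exp(i\sigma_3\int_{-L}^0\zeta\,dx)+O(e^{L|\im\lambda|}/|\lambda|)$. It follows that, uniformly for $\re\lambda\ge2c$ and $\im\lambda\ge-1$,
\begin{equation}\label{est}
\begin{gathered}
(a,b)=(a_0,b_0)+O(\ep),\\
|a-1|+|b|+e^{-2L\im\lambda}|b^*|\le C/\re\lambda .
\end{gathered}
\end{equation}
Also $a_0\to1$ as $\lambda\to\infty$ there. Under (H), $a^{\pm1}$ and $r=b/a$ are thus uniformly bounded in the quadrant of (H).

Finally, let $q_0=1+\mu f(x)$ with $f\not\equiv0$. Then $a_0=1+O(\mu)$ uniformly in that quadrant. The term of $b_0$ linear in $\mu$ is proportional to $\int e^{-2iwx}[(\lambda/w)\re f+i\im f]\,dx$, with $w=w(\lambda)$. It cannot vanish identically, because $\lambda=\sqrt{w^2-1}$ is not meromorphic in $w$. Hence (H) holds for small $\mu\ne0$.

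\section{The plane wave region}\label{B}

In this section, we prove Theorem 1(i). All constants are uniform on compact subsets of the stated region.

{\it Contours.} We have $\theta'(\lambda)=2(\sqrt{\zeta^2+g}-\sqrt{\lambda^2+1})$. For $\lambda>0$ it has the sign of the concave quadratic $\zeta^2+g-\lambda^2-1$, whose roots are
\begin{equation}\label{roots}
\lambda_{1,2}=\frac{g\big(gX\pm\sqrt{X^2-X_+^2}\big)}{2(1-g^2)} .
\end{equation}
They merge at $\lambda_c$ when $X=X_+$. Since $\theta'$ increases with $X$, and $\zeta>\lambda$ at $\lambda_1$, for $X>X_+$ we have
\begin{equation}\label{order}
\lambda_2<\lambda_c(T)<\lambda_1<\lambda_* .
\end{equation}

We claim that $\re\theta'>0$ on every line $\lambda=\mu+iy$ with $\lambda_c<\mu<\lambda_1$. The numbers $s_0=(\re\sqrt{\lambda^2+1})^2$ and $s_1=(\re\sqrt{\zeta^2+g})^2$ satisfy
\[
\frac{\mu^2}{s_0}+\frac1{s_0+y^2}=1,\qquad
\frac{(\re\zeta)^2}{s_1}+\frac g{s_1+g^2y^2}=1 .
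\]
Since $(\re\zeta)^2>\mu^2+1-g$, the second left-hand side exceeds one when $s_1$ is replaced by $s_0$. Thus $s_1>s_0$, as claimed. Moreover, $\re\theta'\to2(\re\zeta-\mu)>0$ as $y\to\infty$.

In general $\re\theta'\le2(\re\zeta+1-\re\lambda)$. We can therefore fix $\lambda_M>\lambda_*+1$ such that $\re\theta'\le-1$ on $\re\lambda=\lambda_M$.

Take $\delta>0$ small. Let $\Sigma_1$ run straight from $\lambda_1$ to $\lambda_1+\delta e^{3\pi i/4}$, and then vertically upward. Let $\Sigma_2$ run straight from $\lambda_1$ to $\lambda_1+\delta e^{\pi i/4}$, then horizontally to $\re\lambda=\lambda_M$, and then upward. The preceding inequalities and $\theta''(\lambda_1)<0$ give
\begin{equation}\label{sign}
\pm\im\theta\ge c\min(|\lambda-\lambda_1|^2,|\lambda-\lambda_1|),
\end{equation}
with the upper sign on $\Sigma_1$ and the lower sign on $\Sigma_2$.

{\it Riemann--Hilbert problem.} In the upper half-plane define
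\begin{equation}\label{R}
R=\begin{cases}R_l&\text{left of }\Sigma_1,\\ R_l\Ad{I+r\sigma_+}&\text{between }\Sigma_1\text{ and }\Sigma_2,\\ R_r\Ad{a^{\sigma_3}}&\text{right of }\Sigma_2,\end{cases}
\end{equation}
and extend $R$ by Eq.~\eqref{sym}. Note that $Sa^{\sigma_3}=(I+r\sigma_+)(I-ab^*\sigma_-)$. Crossing $\Sigma_1$ or $\Sigma_2$ from left to right therefore multiplies $R$ on the right by
\begin{equation}\label{jumps}
\Ad{I+r\sigma_+}\quad\text{or}\quad\Ad{I-ab^*\sigma_-},
\end{equation}
respectively. There is no jump on $(-\infty,\lambda_1)$. Crossing $(\lambda_1,\infty)$ upward multiplies $R$ by $\Ad{e^{-\ell\sigma_3}}$, where $\ell=-\ln(aa^*)$. By Eq.~\eqref{est}, $\ell$ is analytic and $O(\lambda^{-2})$ in a fixed strip around this half-line.

For each small $\ep$, $R$ is bounded. In the two outer regions this follows from Lemma 1. In the middle half-strip $R$ has finite order, and it is bounded on both sides by Eqs.~\eqref{est}, \eqref{sign} and \eqref{jumps}. The Phragm\'en--Lindel\"of theorem then applies.

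{\it Parametrices.} The jump on the real axis is removed, up to $O(\ep\lambda^{-3})$, by
\[
\Pi=e^{h(\lambda)(p\sigma_3+\sigma_2)},\quad
h=\frac{-1}{2\pi i}\int_{\lambda_1}^\infty\frac{\ell(s)\,ds}{w(p(s))(s-\lambda)} .
\]
Indeed, $\Pi$ is analytic off $[\lambda_1,\infty)$ and has the jump $Ne^{-\ell\sigma_3}N^{-1}$ there. Near $\lambda_1$ we have $\Pi=Ne^{hw\sigma_3}N^{-1}$, with
\[
e^{hw}=e^{i\varphi}(\lambda_1-\lambda)^{-i\nu}\big[1+O(|\lambda-\lambda_1|\,|\ln|\lambda-\lambda_1||)\big].
\]
Here $\varphi$ is real and $2\pi\nu=\ln(1+|r(\lambda_1)|^2)$. At infinity $h=O(1/\lambda)$. Hence $\Pi^{\pm1}$ are uniformly bounded.

Put $\xi=(\lambda-\lambda_1)\sqrt{2|\theta''(\lambda_1)|/\ep}$, $N_1=N(p(\lambda_1))$ and $\eta=\ep^{1/2}|\ln\ep|$. In the disc $|\lambda-\lambda_1|<\delta$, Taylor expansion and Eq.~\eqref{sign} show that the jumps of $R\Pi^{-1}N_1$ on $\Sigma_1$ and $\Sigma_2$ differ by $O(\eta)$ from
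\begin{equation}\label{pc}
\begin{gathered}
I+r_0(-\xi)^{-2i\nu}e^{-i\xi^2/2}\sigma_+,\\
I-\frac{\bar r_0}{1+|r_0|^2}(-\xi)^{2i\nu}e^{i\xi^2/2}\sigma_-,
\end{gathered}
\end{equation}
where $r_0$ is a constant with $|r_0|=|r(\lambda_1)|$.

We use the following standard result on the parabolic cylinder model \cite{PC}. There is a matrix $Z(\xi)$ of determinant one, analytic off the rays $\arg\xi=\pm\pi/4,\pm3\pi/4$ and obeying \eqref{sym}, that has the jumps \eqref{pc} on the rays $3\pi/4$ and $\pi/4$. It is bounded and equals $I+O(1/\xi)$ at infinity, uniformly for bounded $r_0$.

Let $\mathcal E=R\Pi^{-1}$ outside the disc and $\mathcal E=R\Pi^{-1}N_1Z^{-1}N_1^{-1}$ inside. Its jump $J$ differs from $I$ by $O(\ep^{1/2})$ on the circle, by $O(\eta)$ on the four segments inside it, and by $O(\ep\lambda^{-3})$ on $(\lambda_1,\infty)$. On the remaining contours the difference is $O(e^{-c|\lambda-\lambda_1|/\ep})$. Thus $(1+|\lambda|)(J-I)=O(\eta)$ in $L^1\cap L^\infty$.

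Since $\mathcal E$ is bounded, Liouville's theorem gives
\[
\mathcal E(\lambda)=C_\infty+\frac1{2\pi i}\int\frac{\mathcal E_-(s)(J(s)-I)}{s-\lambda}\,ds .
\]
The constant $C_\infty$ is unitary, because $\mathcal E$ is unitary on the negative real axis. Solving this equation by a Neumann series gives $\mathcal E=C_\infty[I+O(\eta)]$ away from the contours. In particular,
\begin{equation}\label{bdd}
R^{\pm1}=O(1)\quad\text{as }\ep\to0
\end{equation}
at every fixed $\lambda$ off the contours. It also gives, as $\lambda\to i\infty$,
\[
\mathcal E=C_\infty\big[I+\mathcal E_1/\lambda+\mathcal E_2/\lambda^2+o(\lambda^{-2})\big],\quad\mathcal E_{1,2}=O(\eta).
\]

{\it Recovery of the field.} On the imaginary axis, $R=R_l=\mathcal E\Pi$ maps $\phi_{+,b}$ to a multiple of $\phi_+$. Both $\phi_{+,b}$ and the eigenvector $Ne_1$ of $\Pi$ are proportional to $(1,i/2p)^T+O(p^{-3})$. Therefore
\begin{equation}\label{rec}
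\binom1{m_+}\propto\mathcal E\binom1{i/2p}+O(p^{-3}).
\end{equation}
Compare this with Eq.~\eqref{mexp}. Order $p^0$ shows that $C_\infty$ is diagonal. Order $p^{-1}$ gives $|q|=1+O(\eta)$, and order $p^{-2}$ gives $q_x=O(\eta)$. $\square$

\section{Breakdown of the plane wave at the caustic}\label{C}

In this section, we prove Theorem 1(ii). Suppose, to the contrary, that $\Delta\to0$ in $L^2(B)$ along a sequence $\ep\to0$. All norms refer to $dX\,dT$. Shrink $B$ to a rectangle that contains a strip of its full height lying strictly in $X>X_+(T)$.

{\it Step 1: the gradient tends to zero.} With $\rho=|q|^2$, the local mass and momentum laws of Eq.~\eqref{nls} combine into
\begin{equation}\label{virial}
\rho_{TT}=\partial_X^2\big(|q_x|^2-\tfrac12g\rho^2-\tfrac14\ep^2\rho_{XX}\big).
\end{equation}
Let $f_1(X)\chi(T)\ge0$ be a test function in $B$. Choose a test function $f_2(X)$ supported in the strip, with the same zeroth and first moments as $f_1$. Then $f_1-f_2=f''$ with $f$ compactly supported. Test Eq.~\eqref{virial} against $f\chi$. Since $\rho\to1$ in $L^2$, we get $\iint|q_x|^2(f_1-f_2)\chi\to0$. The term containing $f_2$ tends to zero by part (i). Hence $q_x\to0$ in $L^2_{\rm loc}(B)$.

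Let $\tilde q=j*q$, where $j(x)$ is a fixed smooth, compactly supported kernel of integral one. Set
\[
D=|\Delta|+|q_x|+|\tilde q-q|+|\tilde q_x|+|\tilde q_\tau| .
\]
The third and fourth terms are bounded by local averages of $|q_x|$. For the last, use $\tilde q_\tau=\frac i2j'*q_x+ig\,j*(\Delta q)$ and $|\Delta q|\le|\Delta|+\Delta^2$. Thus $D\to0$ in $L^1_{\rm loc}(B)$.

{\it Step 2: choice of a chord.} Put $\lambda_0=\lambda_c(T_0)$. For a small fixed $d>0$, consider the curves
\[
\mathcal C_\kappa:\quad\theta'(\lambda_0;X,T)=-\kappa,\qquad|T-T_0|\le d .
\]
Since $\partial_X\theta'>0$, for small $\kappa$ they are graphs over $T$ that foliate part of $B$. By Eq.~\eqref{roots}, $\mathcal C_0$ lies in $X\ge X_+$. It touches the caustic only at $T_0$, because $\lambda_c$ is strictly decreasing. So for small $\kappa>0$ the endpoints $A_\pm$ of $\mathcal C_\kappa$, at $T=T_0\pm d$, lie in $X>X_+$. By Fubini's theorem we can fix such a $\kappa>0$ and a subsequence for which
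\begin{equation}\label{chord}
\int_{\mathcal C_\kappa}D\,dT\to0 .
\end{equation}

At both endpoints $\theta'(\lambda_0)<0$, so $\lambda_0\notin[\lambda_2,\lambda_1]$. Equation \eqref{order} and the monotonicity of $\lambda_c$ then give $\lambda_0<\lambda_2$ at $A_-$ and $\lambda_0>\lambda_1$ at $A_+$.

Take $\lambda=\lambda_0+iy$, with $y>0$ small and $b_0(\lambda)\ne0$. This is possible because the zeros of $b_0$ are isolated. The point $\lambda$ lies to the left of $\Sigma_1$ at $A_-$ and to the right of $\Sigma_2$ at $A_+$. Along $\mathcal C_\kappa$,
\begin{equation}\label{imth}
\im\theta=-\kappa y+O(y^3),\qquad\frac{d}{dT}\im\theta=O(y^3).
\end{equation}

{\it Step 3: an eigenfunction at the endpoints.} Consider the solution $\Psi=\Phi MM_b^{-1}N_\ep(\lambda)e_2$ of the system \eqref{lax}. By Eqs.~\eqref{S} and \eqref{R},
\begin{align*}
\Psi(A_-)&=RN_\ep(p)\big(be^{i\theta/\ep}e_1+ae^{-i\theta/\ep}e_2\big),\\
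\Psi(A_+)&=RN_\ep(p)\,ae^{-i\theta/\ep}e_2 .
\end{align*}
Equations \eqref{est}, \eqref{bdd} and \eqref{imth} give
\begin{equation}\label{big}
\liminf\ \ep\ln\frac{|\Psi(A_-)|}{|\Psi(A_+)|}\ge2\kappa y-Cy^3 ,
\end{equation}
with $C$ independent of $y$.

{\it Step 4: the same eigenfunction along the chord.} Let $V=dX/dT$ on $\mathcal C_\kappa$. Let $\hat q=q/|q|$, with $\hat q=1$ where $q=0$, so that $|q-\hat q|\le|\Delta|$. Along the chord,
\[
d\Psi/d\tau=[(V-\zeta)\hat U+O(D)]\Psi ,
\]
where $\hat U$ is $U$ with $q$ replaced by $\hat q$. We have
\[
(V-\zeta)\hat U=i\frac{d\theta}{dT}\hat N\sigma_3\hat N^{-1},\qquad\hat N=\hat q^{\,\sigma_3/2}N(p).
\]
For $|n|\le1$ define the Hermitian matrix
\[
\Gamma[n]=I+\tanh(\im\operatorname{arccot}p)\,(n\sigma_++\bar n\sigma_-).
\]
It lies between $I/2$ and $2I$ for small $y$. The form $\Psi^\dagger\Gamma[\hat q]\Psi$ is a positive multiple of $|\hat N^{-1}\Psi|^2$. Hence
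\[
\big|\re\Psi^\dagger\Gamma[\hat q](V-\zeta)\hat U\Psi\big|\le\Big|\frac{d\im\theta}{dT}\Big|\Psi^\dagger\Gamma[\hat q]\Psi .
\]

Now take $n=\tilde q/\max(1,|\tilde q|)$. Projection onto the unit disc is 1-Lipschitz, so $|n-\hat q|\le D$ and $|d\Gamma[n]/d\tau|\le C(\ep+D)$. Together with Eq.~\eqref{imth}, this gives
\[
\Big|\frac d{d\tau}\ln\Psi^\dagger\Gamma[n]\Psi\Big|\le C(y^3+\ep+D).
\]
Integrating with $d\tau=dT/\ep$ and using Eq.~\eqref{chord}, we obtain
\[
\limsup\ \ep\ln\frac{|\Psi(A_-)|}{|\Psi(A_+)|}\le Cy^3 .
\]
For small $y$ this contradicts Eq.~\eqref{big}. $\square$

\section{Existence at all distances}\label{D}

Fix $\ep$ and suppose that the maximal existence time $\tau_*$ is finite. We first bound $q$ at large $|x|$, uniformly for $\tau_*/2\le\tau<\tau_*$.

For large $X$, define $R$ by Eq.~\eqref{R}, with $\Sigma_{1,2}$ replaced by the vertical half-lines $\re\lambda=\lambda_*\mp\Lambda$. Choose the constant $\Lambda$ so that $4(1-g)\Lambda/\ep\ge2L+1$. No spectral assumption is needed, since $a$ is close to one for large $\re\lambda$.

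We have $\im\theta=\im(p^2-\lambda^2)+O(1)$. By Eqs.~\eqref{imp} and \eqref{est}, the jumps are $I+O(e^{-|\im\lambda|}/X)$ on the vertical lines. They are $I+O(1/X)$ on the real segment between these lines, and $I+O(\lambda^{-2})$ to the right of it. All jumps are therefore $I+O(1/X)$ in $L^1\cap L^\infty$. As in Appendix~\ref{B}, $R$ is bounded, and Eq.~\eqref{rec} with $\mathcal E=R$ gives $|q|=1+O(1/X)$. Reflection gives the same bound as $x\to-\infty$. Thus $|q|\le2$ outside a fixed interval.

Let $\chi(x)$ be a smooth, compactly supported cutoff equal to one on that interval, and let $f=q-1$. Equation \eqref{nls} gives
\[
\frac d{d\tau}\int(|f|^2+2\chi\re f)=\int[2g(1-\chi)\Delta-\chi'']\im f .
\]
On the support of $1-\chi$ we have $|\Delta|\le3|f|$, so Gronwall's inequality bounds $\|f\|_2$. The Gagliardo--Nirenberg inequality then gives $\|\Delta\|_2^2\le C(1+\|q_x\|_2)$. Finally, the identity
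\[
\frac d{d\tau}\int\big(g^{-1}|q_x|^2-\Delta^2\big)=\ep\int|q_x|^2
\]
and Gronwall's inequality bound $\|q_x\|_2$ up to $\tau_*$. The solution therefore continues past $\tau_*$, a contradiction. This completes the proof of Theorem 1. $\square$

\section{Arbitrary loss profile}\label{E}

In this section, we prove Theorem 2. The Fourier transform $\hat u(k,\tau)$ is entire in $k$ and obeys $\hat u_{\tau\tau}=-\omega^2\hat u$. Put $\Omega(k)=\int_0^T\omega\,ds$, so that $X_+=\min_{k>2}\Omega'$. We have
\[
\omega_{kk}=\frac{k(k^2-6g)}{(k^2-4g)^{3/2}},\qquad\omega_{kkk}=\frac{24g^2}{(k^2-4g)^{5/2}} .
\]
Hence $\Omega'''>0$, $\Omega''(\sqrt6)>0$, and $\Omega''\to-\infty$ as $k\downarrow2$. The minimum is attained at a unique $k_c\in(2,\sqrt6)$.

{\it A contour.} Let $k=2(\mu+iy)$ lie in the first quadrant, and write $\sqrt{k^2/4-g}=\mu/\varrho+iy\varrho$ with $\varrho>1$. Then
\begin{gather*}
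(\varrho^2-1)y^2+(1-\varrho^{-2})\mu^2=g,\\
\im\omega=\mu(\varrho+\varrho^{-1})\im k\ge0 .
\end{gather*}
Let $\Sigma$ run horizontally from $2ik_c$ to $k_c+2ik_c$, and then down to $k_c$. On the vertical part, $\varrho$ decreases with $y$. On the horizontal part, $\varrho^2\le1+g/k_c^2$, which is less than its value $(1-4g/k_c^2)^{-1}$ at $k_c$. At $k_c$ itself, $\mu(\varrho+\varrho^{-1})=\omega_k$. Therefore
\begin{equation}\label{ineq}
\im\Omega(k)<X_+\im k\qquad\text{on }\Sigma\setminus\{k_c\}.
\end{equation}

The variables $\hat u_\pm=\hat u\pm\hat u_\tau/(i\omega)$ satisfy
\[
\partial_T\hat u_\pm=\pm\frac{i\omega}\ep\hat u_\pm\mp\frac{\omega_T}{2\omega}(\hat u_+-\hat u_-).
\]
On $\Sigma\cup[k_c,\infty)$, and near $k_c$ in the upper half-plane, $\omega_T/\omega$ and $k^2/\omega$ are bounded. Gronwall's inequality gives there
\begin{equation}\label{gron}
|\hat u|\le C(|\hat u_0|+|\hat v_0|)\,e^{\im\Omega/\ep}.
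\end{equation}
By Cauchy's theorem and the reality of $u$,
\[
u=\frac1\pi\re\int_{\Sigma\cup[k_c,\infty)}e^{ikx}\hat u\,dk .
\]

{\it Outside the caustic.} The integral over $[k_c,\infty)$ is bounded in $L^2(dx)$ by Eq.~\eqref{gron} and Plancherel's theorem. By Eq.~\eqref{ineq}, the integral over $\Sigma$ is at most $C/(x-X_+/\ep)$ for $x>X_+/\ep$. This proves the first assertion.

{\it Inside the caustic.} The integral in Theorem 2 decreases with $X$, so it suffices to take $X$ slightly below $X_+$. Let $\Theta=kX-\Omega$. At $X=X_+$ we have $\Theta'=\Theta''=0$ and $\Theta'''<0$ at $k_c$. By the cubic normal form for two coalescing saddles \cite{CFU}, an analytic change of variable near $k_c$, real and increasing on the real axis, gives
\[
\Theta=\Theta_0-d\,\xi-\xi^3/3 ,
\]
with $\Theta_0$ real and $d>0$ of order $X_+-X$.

Replace the end of $\Sigma$ by a fixed short segment of the positive imaginary $\xi$ axis, and start the real half-line at $\xi=0$. Join the segment to $\Sigma$ within the sector $|\arg\xi-\pi/2|<\pi/12$. By Eq.~\eqref{ineq} and continuity in $X$, we have $\im\Theta>0$ on the rest of the complex contour. On the segment, $\im\Theta$ has the unique nondegenerate minimum $-\frac23d^{3/2}$, at the saddle $k_s$ where $\xi=i\sqrt d$.

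Near $k_s$ we have $\im\omega>0$ at all distances, and the Liouville--Green approximation gives
\[
\hat u=\frac12\sqrt{\frac{\omega(k,0)}{\omega(k,T)}}\Big[\hat u_0+\frac{ik\hat v_0}{\sqrt{k^2-4}}+O(\ep)\Big]e^{-i\Omega/\ep}.
\]
The leading term in the bracket is analytic near $k_c$. It is not identically zero, because $\hat u_0$ and $\hat v_0$ are entire and not both zero, while the square root is not meromorphic. It is thus nonzero at $k_s$ when $X_+-X$ is small and positive. Laplace's method now gives, locally uniformly in $X$,
\[
u=\sqrt\ep\,e^{2d^{3/2}/(3\ep)}\re\big[(C(X)+o(1))e^{i\Theta_0/\ep}\big],
\]
with $C(X)\ne0$. Since $d\Theta_0/dX=\re k_s\ne0$, the integral of $u^2$ over one oscillation is exponentially large. $\square$

\end{document}
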